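# A terminating algorithm for all local conservation laws of nonlinear evolution systems in multiple space dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

The algorithm of Poole and Hereman computes polynomial conservation laws of a rank chosen by the user. It cannot tell when the list is complete, and families with arbitrary functions must be guessed. An algorithm without these limitations is presented. It applies to polynomial evolution systems that satisfy two decidable conditions, and it returns a finite description of all smooth local conservation laws, of every order. The steps are illustrated with the Zakharov-Kuznetsov and Kadomtsev-Petviashvili equations.

For a class of scalar equations of order $W$, multipliers are shown to have order at most $2W-2$, and order $2W-4$ occurs. Complete lists are also derived for the multi-dimensional Sawada-Kotera, Khokhlov-Zabolotskaya, Camassa-Holm, and Gardner equations.

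## 1. Introduction

Conservation laws of a nonlinear partial differential equation (PDE) supply estimates for its solutions, tests for numerical schemes, and evidence about integrability. In each of these uses it matters whether the known laws are all the laws.

Several methods compute conservation laws. The multiplier method (Anco and Bluman, 2002) and the programs of Wolf (2002) and Cheviakov (2007) solve determining equations after a differential order has been fixed. Classifications obtained this way carry that restriction, for example order three in Anco et al. (2019) and order two in Serwa (2026). Göktaş and Hereman (1997) and Poole and Hereman (2011) use a scaling symmetry to reduce the problem to linear algebra. They fix the rank of the density and its polynomial degree in the independent variables.

Fewer results hold in all orders. Igonin (2002) gave an effective order bound for systems whose symbol violates a matrix condition. That covers many dissipative equations, but conservative dispersive equations satisfy the condition. McMillan (2021) treated second-order parabolic equations. There are also studies of single systems, such as Sharomet (1989) and Shevyakov (2026).

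The method of this paper obtains its bound from the nonlinear terms. First, every smooth multiplier is shown to be polynomial in the dependent variables and their derivatives. Next, the interaction of short waves with long waves gives linear PDEs for the symbol of the multiplier. These PDEs have a finite-dimensional solution space, from which a bound on the rank is computed. What remains is a finite linear system of PDEs with constant coefficients, whose solution produces the arbitrary functions. To our knowledge, no earlier algorithm gives all local conservation laws for a general class of multi-dimensional dispersive systems. The class contains all six examples of Poole and Hereman.

Several tools come from earlier work. Symbols of differential polynomials go back to Gel'fand and Dikii (1975), and were applied to integrability by Sanders and Wang (1998) and Mikhailov and Novikov (2002). The idea that a quadratic invariant must be compatible with resonant interactions is due to Zakharov and Schulman (1980, 1988). Degrees of polynomial solutions are bounded through an indicial polynomial, as in Oaku et al. (2001).

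Section 2 fixes the setting and introduces two examples. Section 3 develops the tools, and Section 4 presents the algorithm and proves that it terminates. Section 5 gives an explicit bound for scalar equations. Further applications are in Section 6, and conclusions in Section 7.

## 2. Conservation Laws and Two Examples

We consider systems

$$u_t=G(u),\qquad u=(u^1,\dots,u^n),\quad x=(x^1,\dots,x^d). \tag{1}$$

Each $G_i$ is a polynomial in the derivatives $u^l_\gamma=D^\gamma u^l$ with respect to $x$, with constant coefficients and $G(0)=0$. In statements about algorithms, the coefficients are algebraic numbers. The evolution variable need not be physical time.

A conservation law is an identity $D_t\rho+\operatorname{Div}J=0$ on solutions of (1). Here $\rho$ and $J$ are smooth functions of $x,t$ and finitely many $u^l_\gamma$. Their domain is the product of a convex open set in $(x,t)$ and an open box in the other variables.

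The *multiplier* of the law is $Q=\mathcal L_u\rho$, where $\mathcal L_u$ is the Euler operator. Then $Q\cdot(u_t-G)$ is a space-time divergence. The map $\rho\mapsto Q$ identifies conservation laws, modulo trivial ones, with the solutions of

$$D_tQ+G'^*Q=0,\qquad Q'=Q'^*, \tag{2}$$

where the prime denotes the Fréchet derivative and the star the formal adjoint (Olver, 1993; Anco and Bluman, 2002).

Give positive rational weights $w_\nu$, $W$, $a_i$ to $D_\nu$, $D_t$, $u^i$, and put $a_*=\max a_i$. We assume that every monomial of $G_i$ has weight at most $a_i+W$. Those of weight exactly $a_i+W$ form the *principal part* $G^\circ$, which we assume to be nonlinear. Thus (1) need not be scaling invariant. The *rank* of a monomial in $Q_i$ is its weight plus $a_i$. Functions of $(x,t)$ carry no weight.

**Example 1.** The Zakharov-Kuznetsov (ZK) equation in $d\ge2$ space dimensions is

$$u_t+\alpha uu_x+\beta\Delta u_x=0,\qquad\alpha\beta\ne0. \tag{3}$$

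We write $y$ for the transverse variables. Space derivatives have weight 1, $u$ has weight 2, and $W=3$.

**Example 2.** The Kadomtsev-Petviashvili (KP) equation is

$$(u_t+\alpha uu_x+u_{xxx})_x+\epsilon u_{yy}=0,\qquad\alpha\ne0,\quad\epsilon=\pm1. \tag{4}$$

With $v=u_y$ it is an evolution system in $y$. The weights of $D_x,D_y,D_t,u,v$ are $1,2,3,2,4$.

In the examples, $\xi,\eta,\tau$ denote the symbols of $D_x,D_y,D_t$.

## 3. Tools from the Calculus of Symbols

**Definition 1.** The $j$-th *symbol* of a differential function $f$ is the multilinear form

$$f^{(j)}(k_1,\dots,k_j)[e_1,\dots,e_j]=\sum\frac{\partial^jf}{\partial u^{i_1}_{\gamma_1}\cdots\partial u^{i_j}_{\gamma_j}}\prod_{l=1}^jk_l^{\gamma_l}e_l^{i_l},$$

where $k_l\in\mathbb C^d$ and $e_l\in\mathbb C^n$. For a vector $Q$, we regard $e_0\cdot Q^{(j)}$ as a form in $e_0,\dots,e_j$, and put $k_0=-k_1-\dots-k_j$.

Symbols obey the Leibniz rule and

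$$(D_\nu f)^{(j)}=(D_\nu+k_{1\nu}+\dots+k_{j\nu})f^{(j)}. \tag{5}$$

**Definition 2.** Let $\Omega(D)u$ be the linear part of $G^\circ$. The *dispersion polynomial* is $p(\kappa)=\det(\omega I-\Omega(k))$, where $\kappa=(k,\omega)$. Its zero set in $\mathbb C^{d+1}$ is $V$. For a form $T$, let

$$(K_jT)[e_0,\dots,e_j]=\sum_{l=0}^jT[e_0,\dots,\Omega(k_l)e_l,\dots,e_j].$$

The polynomial $p$ is weighted homogeneous, so every component of $V$ contains the origin. In Lemmas 1 and 2 and Theorem 1, we assume that $p$ has no factor of degree one.

**Lemma 1.** *For $j\ge2$, $\det K_j$ is a nonzero polynomial.*

*Proof.* Near a generic point, the eigenvalues of $K_j$ are the sums $\sum_l\omega_l(k_l)$, where each $\omega_l$ is a holomorphic eigenvalue of $\Omega$. Suppose one sum vanishes identically. Differentiation in $k_1$ and $k_2$ shows that $\omega_0$ has zero Hessian. Then $V$ contains a hyperplane, contrary to the assumption. ∎

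**Theorem 1.** *Every multiplier $Q$ of (1) is a polynomial in the $u^l_\gamma$ with coefficients smooth in $(x,t)$. Its part of highest rank, evaluated at any fixed $(x,t)$, is a multiplier of $u_t=G^\circ$.*

*Proof.* Give the term of $Q^{(j)}$ with coefficient $\partial^jQ_i/\partial u^{i_1}_{\gamma_1}\cdots\partial u^{i_j}_{\gamma_j}$ the rank $a_i+\sum_l\operatorname{wt}u^{i_l}_{\gamma_l}$. Let $\delta_j$ be the largest rank of a term that is not identically zero. The first equation in (2) reads

$$\partial_tQ_i+\sum_{l,\gamma}\frac{\partial Q_i}{\partial u^l_\gamma}D^\gamma G_l+\sum_{l,\gamma}(-D)^\gamma\Big(Q_l\frac{\partial G_l}{\partial u^i_\gamma}\Big)=0.$$

Take its $j$-th symbol using (5). A derivative of $G_l$ with respect to variables of total weight above $a_l+W$ is zero. At total weight exactly $a_l+W$, it is a constant determined by $G^\circ$. The terms with $Q^{(j+1)}$ combine with $\partial_tQ^{(j)}$ to give $D_t$ applied to the coefficients of $Q^{(j)}$. The result therefore consists of:

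1. terms containing some $Q^{(l)}$ with $l<j$, of rank at most $\delta_l+W$;
2. terms containing $Q^{(j)}$ in which a coefficient is differentiated, or in which $\partial G_l/\partial u^i_\gamma$ occurs with $\operatorname{wt}u^i_\gamma<a_l+W$, all of rank below $\delta_j+W$;
3. the expression $K_jQ^{(j)}$.

Suppose $j\ge2$ and $\delta_j>\delta_l$ for all $l<j$. Then $K_j$ annihilates the part of $Q^{(j)}$ of rank $\delta_j$, which contradicts Lemma 1. Hence $\delta_j\le\max(\delta_0,\delta_1)$ for all $j$. But $\delta_j\ge(j+1)\min a_i$ when $Q^{(j)}\ne0$. So $Q^{(j)}=0$ for large $j$, and $Q$ is polynomial.

The terms of highest rank in (2) involve only $G^\circ$ and the highest part of $Q$, with no derivatives of its coefficients. This proves the second statement. ∎

Call a nonzero multiplier of $u_t=G^\circ$ *principal* if it has constant coefficients and a single rank. By Theorem 1, a bound on the ranks of principal multipliers bounds the ranks of all multipliers.

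Let $m\ge2$ be the lowest degree of a nonlinear term in $G^\circ$. Let $N$ be the $m$-th symbol of $G^\circ$ at $u=0$.

**Lemma 2.** *A principal multiplier of rank $R>a_*$ has a nonzero linear part $S(D)u$. The entry $S_{ij}$ has weight $R-a_i-a_j$, and $S(-k)^T=S(k)$. Moreover,*

$$\Omega(-k)^TS(k)+S(k)\Omega(k)=0, \tag{6}$$

*and there is a form $H$ with polynomial coefficients such that*

$$\sum_{l=0}^m(S(k_l)e_l)\cdot N_l+K_mH=0. \tag{7}$$

*Here $N_l$ is $N$ evaluated on the pairs $(k_i,e_i)$ with $0\le i\le m$, $i\ne l$.*

*Proof.* There is no constant term, since $R>a_*$. If the lowest term has degree $j$, the $j$-th symbol of (2) at $u=0$ is $K_jQ^{(j)}=0$. Lemma 1 gives $j=1$, and this equation is (6). The symmetry of $S$ comes from $Q'=Q'^*$.

The $m$-th symbol at $u=0$ is (7), with $H=Q^{(m)}|_{u=0}$. The term $l=0$ comes from $D_tQ$, and the terms $l\ge1$ from $G'^*Q$. Nothing else occurs, because $G^\circ$ has no terms of degrees $2,\dots,m-1$. ∎

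The examples use the following scalar version, in which $D$ ranges over all independent variables.

**Lemma 3.** *Let $E=p(D)u+\cdots$ and $P=\sigma(D)u+\cdots$ be differential polynomials with constant coefficients, where the dots are nonlinear terms. Let $A$ be the second symbol of $E$ at $u=0$. If $PE$ is a divergence, then for $\kappa_0+\kappa_1+\kappa_2=0$,*

$$\sum_{\rm cyclic}\sigma(\kappa_0)A(\kappa_1,\kappa_2)\in\big(p(\kappa_0),p(\kappa_1),p(\kappa_2)\big). \tag{8}$$

*Proof.* By (5), the third symbol of $PE$ at $u=0$ vanishes when $\sum\kappa_l=0$. Expand it by the Leibniz rule. ∎

## 4. An Algorithm for Computing All Conservation Laws

Let $C(\kappa)$ be the adjugate of $\omega I-\Omega(k)$. On $V$, its nonzero columns are eigenvectors of $\Omega(k)$. The *amplitude* is the polynomial tensor

$$\mathcal A=C(\kappa_1+\dots+\kappa_m)\,N(k_1,\dots,k_m)[C(\kappa_1)\,\cdot\,,\dots,C(\kappa_m)\,\cdot\,].$$

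For irreducible components $X,X_2,\dots,X_m$ of $V$, the *resonance set* is

$$Z=\{(\kappa_1,\dots,\kappa_m)\in X\times X_2\times\dots\times X_m:\ \kappa_1+\dots+\kappa_m\in X\}.$$

It contains $X\times\{0\}$, where $\kappa_2,\dots,\kappa_m$ are infinitely long waves.

**Definition 3.** System (1) is *admissible* if the following hold.

- **(A1)** The polynomial $p$ is squarefree, and no irreducible factor of $p$ is a polynomial in two linear forms.
- **(A2)** For each component $X$ with $-X\subset V$, one can choose $X_2,\dots,X_m$ so that $\mathcal A$ vanishes identically on no irreducible component of $Z$ that contains $X\times\{0\}$.

Condition (A1) says that no mode is one-dimensional in space, and (A2) says that the relevant modes interact. The translations preserving a component $X$ form an algebraic subgroup of $\mathbb C^{d+1}$, hence a linear subspace. Therefore (A1) implies

$$X+Y\subset X\quad\Longrightarrow\quad\dim Y\le d-2. \tag{9}$$

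**Theorem 2.** *For an admissible system, the four steps below terminate. They give a bound on the rank of every multiplier and a finite description of all local conservation laws, including those with arbitrary functions.*

The proof occupies this section. The rank bound fails if either condition is dropped. The Korteweg-de Vries equation violates (A1). A system $u_t=\Omega_1(D)u+v^2$, $v_t=\Omega_2(D)v$ with $\Omega_2$ odd violates (A2), and conserves $(D^\gamma v)^2$ for every $\gamma$.

### 4.1. Testing Admissibility

Both conditions can be decided by factorization, decomposition into irreducible components, and ideal membership. For scalar equations they often hold automatically.

**Theorem 3.** *Let $\Omega$ be squarefree, weighted homogeneous of weight $W$, and without linear terms. Let $F$ be a nonlinear differential polynomial with $F(0)=0$. Suppose the derivatives in each monomial of $F$ have total weight below $W$. Then $u_t=\Omega(D)u+F$ is admissible for a suitable weight of $u$.*

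*Proof.* Take the largest $a_1$ for which all monomials of $F$ have weight at most $a_1+W$. It is positive, and it makes $G^\circ$ nonlinear.

The polynomial $p=\omega-\Omega(k)$ is irreducible. Since $\nabla\Omega(0)=0$, a direction along which $p$ is constant has zero $\omega$-component. If (A1) failed, $\Omega$ would thus be a polynomial in one linear form, and would be divisible by its square.

The set $Z$ is defined by $\Phi=\Omega(k_1+\dots+k_m)-\sum_l\Omega(k_l)$, and $\mathcal A=N$ has lower weight than $\Phi$. So it suffices to show that $\Phi$ is irreducible. Put $q=(k_2,\dots,k_m)$ and $z=k_2+\dots+k_m$. Suppose $\Phi=\Phi_1\Phi_2$ with nonconstant factors, where $\Phi_1$ vanishes at $q=0$. The part of $\Phi$ linear in $q$ is $\nabla\Omega(k_1)\cdot z$. Hence $\Phi_2(k_1,0)$ is nonzero, has positive weight, and divides every $\partial_\nu\Omega$. By Euler's identity it also divides $\Omega$, so $\Omega$ has a repeated factor. This is a contradiction. ∎

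**Step 1-ZK** (Testing admissibility). Theorem 3 applies with $\Omega=-\beta\xi|k|^2$, where $|k|^2=k\cdot k$.

**Step 1-KP** (Testing admissibility). The polynomial $p=\eta^2+\epsilon(\xi\tau+\xi^4)$ is linear in $\tau$ with coprime coefficients, so it is irreducible. Its three partial derivatives are linearly independent, which gives (A1). One entry of $\mathcal A$ is $-\epsilon\alpha(\xi_1+\xi_2)^2$. It is not identically zero on $V\times\{0\}$, which gives (A2).

### 4.2. Bounding the Rank

In (7), put $k_1=k$, $q=(k_2,\dots,k_m)$, $z=k_2+\dots+k_m$, and $\mathbf e=(e_2,\dots,e_m)$. The terms with $l\ge2$ have weight at least $R-2a_*$ in $q$. So, if $R\ge L+2a_*$,

$$e_0\cdot S(k+z)N(k,q)[e_1,\mathbf e]+(S(k)e_1)\cdot N(-k-z,q)[e_0,\mathbf e]+K_mH\equiv0 \tag{10}$$

modulo monomials in $q$ of weight at least $L$. This congruence does not involve $R$.

For $L=1,2,\dots$, proceed as follows.

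**(a)** Expand (10) in $q$, and eliminate the Taylor coefficients of $H$ by linear algebra over $\mathbb C(k)$. Together with (6), this gives a finite system $\Sigma_L$ of linear PDEs for $S(k)$.

**(b)** Compute a Gröbner basis of $\Sigma_L$ over the ring $\mathcal D=\mathbb C(k)\langle\partial_k\rangle$ (Saito et al., 2000). Stop increasing $L$ once $\Sigma_L$ has *finite type*. This means that the derivatives of $S$ span a finite-dimensional space over $\mathbb C(k)$, modulo $\Sigma_L$.

**(c)** Let $\theta=\sum w_\nu k_\nu\partial/\partial k_\nu$. For each entry, find a linear relation among $S_{ij},\theta S_{ij},\theta^2S_{ij},\dots$ modulo $\Sigma_L$. Write it as $\sum_lb_{ijl}(k)\theta^lS_{ij}=0$.

A nonzero entry of weight $r$ must satisfy $\sum_lb_{ijl}(k)r^l=0$ identically in $k$. This leaves finitely many rational $r$. Let $R_*$ be the largest of $L+2a_*$ and the corresponding numbers $r+a_i+a_j$. By Lemma 2 and Theorem 1, every multiplier has rank at most $R_*$.

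It remains to show that the loop stops.

**Theorem 4.** *For an admissible system, $\Sigma_L$ has finite type for all large $L$.*

*Proof.* The submodules of $\mathcal D^{n^2}$ generated by the $\Sigma_L$ increase with $L$. They stabilize, because $\mathcal D$ is Noetherian. By Riquier's existence theorem, a linear system not of finite type has infinitely many independent germs of holomorphic solutions at a generic point (Riquier, 1910). We show that the stable system has at most $n$.

Let $S$ be a holomorphic solution. For $k$ outside countably many hypersurfaces, (10) is solvable for $H$ to every order. By Krull's intersection theorem, it then holds exactly, with $H$ holomorphic near $q=0$. We use only such $k$.

*Reduction to scalars.* Since $p$ is squarefree, $\Omega(k)$ has simple eigenvalues at generic $k$. Take a branch $\kappa=(k,\omega(k))$ on a component $X$, with right and left eigenvectors $e(k)$, $f(k)$ and $f\cdot e=1$. If $-X\not\subset V$, then (6) gives $Se=0$.

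Otherwise, let $\tilde e(k),\tilde f(k)$ be such eigenvectors of $\Omega(-k)$ for the eigenvalue $-\omega(k)$. Then (6) gives

$$Se=\sigma\tilde f,\qquad S^T\tilde e=\sigma f,\qquad\text{where }\sigma=\tilde e\cdot Se.$$

It suffices to prove that $\sigma$ is determined up to a constant factor.

Choose $X_2,\dots,X_m$ as in (A2), with irreducible equations $p_2,\dots,p_m$. Put $\Phi=\omega(k+z)-\omega(k)-\sum_{l\ge2}\omega_l$, and consider the quotient of the ring of convergent series

$$\mathcal O=\mathbb C\{\kappa_2,\dots,\kappa_m\}/\big(p_2(\kappa_2),\dots,p_m(\kappa_m),\Phi\big).$$

In (10), take $e_0=\tilde e(k+z)$ and $e_1=e(k)$. For $l\ge2$, let $e_l$ run over the columns of $C(\kappa_l)$. The term $K_mH$ becomes $-\Phi H$, which is zero in $\mathcal O$. Hence

$$\sigma(k+z)A+\sigma(k)B=0\quad\text{in }\mathcal O, \tag{11}$$

where $A=f(k+z)\cdot N(k,q)[e(k),\mathbf e]$, and $B$ also does not depend on $S$.

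*Cancelling the amplitude.* By (9), $Z$ is a proper hypersurface in $X\times X_2\times\dots\times X_m$. Its fiber over a generic $\kappa$ thus has pure dimension $(m-1)d-1$. So $\mathcal O$ is a complete intersection and has no embedded primes (Eisenbud, 1995, Chapter 18).

By (A2), the zeros of $\mathcal A$ in this fiber have smaller dimension near the origin. There $\mathcal A$ vanishes wherever all the functions $A$ do. These functions therefore generate an ideal containing a non-zero-divisor of $\mathcal O$.

Let $g$ be the ratio of two nonzero functions $\sigma$ on the same branch. Eliminating $B$ from the two equations (11) and cancelling gives $g(k+z)=g(k)$ in $\mathcal O$. Setting $\kappa_3=\dots=\kappa_m=0$, we get

$$g(k+k_2)-g(k)=h_1\big(\omega(k+k_2)-\omega(k)-\omega_2\big)+h_2\,p_2(\kappa_2), \tag{12}$$

with $h_1,h_2$ holomorphic in $\kappa_2$.

*The ratio is constant.* Let $\lambda$ be the linear part of $p_2$, and regard $g$ as a function on $X$. The linear terms of (12) give $dg=h_2(0)\,d\lambda$ on the tangent space of $X$ at $\kappa$. If $\lambda=0$, then $g$ is constant.

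Suppose $\lambda\ne0$ and $g$ is not constant. As $X$ is not a hyperplane, $g=F(\lambda)$ near a generic point, with $F$ injective. By (12), the germ of $\{\kappa_2\in X_2:\kappa+\kappa_2\in X\}$ at the origin then lies in $X_2\cap\{\lambda=0\}$. The germ has dimension at least $d-1$, and the latter set has dimension $d-1$. So $\kappa+Y\subset X$ for some component $Y$ of $X_2\cap\{\lambda=0\}$ of dimension $d-1$.

There are finitely many such $Y$, so one of them works for a Zariski dense set of $\kappa$. Then $X+Y\subset X$, which contradicts (9). ∎

For the examples, it is quicker to use the resonance identity directly than to carry out the elimination.

**Step 2-ZK** (Bounding the rank). Put $c=\xi S$, an odd homogeneous polynomial. By (7),

$$c(k+q)=c(k)+c(q)\quad\text{whenever}\quad\Omega(k+q)=\Omega(k)+\Omega(q).$$

Suppose $\deg S>0$. The terms of first order in $q$ give $dc\wedge d\Omega=0$. By homogeneity, $c$ is a multiple of a power $\Omega^s$, and $s$ is an integer because $\Omega$ is squarefree. For generic $k$, $\Omega(q)$ takes all small values $\zeta$ on the resonance set. Thus $(\Omega(k)+\zeta)^s=\Omega(k)^s+\zeta^s$, and $s=1$.

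So $S$ is a multiple of $|k|^2$, and the rank is at most 6. By Lemma 2, the principal multipliers of rank 6 are the multiples of

$$M=\beta\Delta u+\tfrac12\alpha u^2=\mathcal L_uh,\qquad h=\tfrac16\alpha u^3-\tfrac12\beta|\nabla u|^2.$$

**Step 2-KP** (Bounding the rank). Let $(Q_1,Q_2)$ be a principal multiplier of rank above 4. Equation (2) gives $Q_1=-D_yQ_2$. After substituting $v=u_y$, the product of $Q_2$ and the left side of (4) is a divergence. Lemma 3 applies with $A=\alpha\xi_0^2$, and $\sigma$ has degree at most one in $\eta$. Put $c=\xi^2\sigma$.

For a smooth curve $\kappa(\zeta)$ in $V$, take $\kappa_0=-\kappa(\zeta)$, $\kappa_1=\kappa(0)$, and $\kappa_2=\kappa(\zeta)-\kappa(0)$. The polynomial $p$ is even, and both $p$ and $c$ vanish to second order at the origin. Hence (8) gives

$$c(\kappa(0))+c(-\kappa(\zeta))=O(\zeta^2).$$

So $c$ is constant on $V$, and the constant is $c(0)=0$. Then $p$ divides $\sigma$, which forces $\sigma=0$ and $S=0$. This contradicts Lemma 2. All multipliers therefore have rank at most 4, so $Q_2=\phi(x,y,t)$.

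### 4.3. Evaluating the Undetermined Functions

Form a candidate $Q$ from all monomials of rank at most $R_*$, with unknown functions of $(x,t)$ as coefficients. Substitute it into (2) and collect monomials. Since $G$ has constant coefficients, the result is a finite homogeneous linear system of PDEs with constant coefficients. Its solutions correspond one-to-one to the conservation laws of (1).

For such a system, the fundamental principle of Ehrenpreis (1970) and Palamodov (1970) provides finitely many varieties $Y_i$ and polynomial vectors $B_i$. On a convex open set, the smooth solutions are exactly the sums

$$\sum_i\int_{Y_i}B_i(x,t,\kappa)\,e^{k\cdot x+\omega t}\,d\mu_i(\kappa).$$

The measures $\mu_i$ are arbitrary, subject to convergence of the integrals and their derivatives. The pairs $(Y_i,B_i)$ are computed by the algorithm of Ait El Manssour et al. (2021). They form the finite description in Theorem 2. Varieties of positive dimension give the families with arbitrary functions.

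**Step 3-ZK** (Computing the functions). By Step 2, every density is equivalent to $\rho=\phi_0u+\tfrac12\phi_1u^2+\phi_2h$. Modulo spatial divergences,

$$D_t\rho\simeq\phi_{0,t}u+\phi_{0,x}M+\tfrac12\phi_{1,t}u^2+(\phi_1u)_xM+\phi_{2,t}h+\tfrac12\phi_{2,x}M^2-\beta M_x\nabla\phi_2\cdot\nabla u.$$

The part of each degree must be a divergence. The quartic part gives $\phi_{2,x}=0$. The cubic term $-\alpha\beta uu_x\nabla\phi_2\cdot\nabla u$ then gives $\nabla\phi_2=0$. The quadratic terms with two derivatives reduce to

$$-\beta\big(\tfrac12(\phi_{1,x}+\phi_{2,t})|\nabla u|^2+u_x\nabla\phi_1\cdot\nabla u\big).$$

Since $d\ge2$, this gives $\nabla\phi_1=0$ and $\phi_{2,t}=0$. The remaining conditions are $\phi_{1,t}+\alpha\phi_{0,x}=0$ and $\phi_{0,t}+\beta\Delta\phi_{0,x}=0$. Hence the densities are spanned by

$$g(y)u,\qquad u^2,\qquad h,\qquad tu^2-\tfrac2\alpha xu, \tag{13}$$

with $g$ arbitrary.

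**Step 3-KP** (Computing the functions). The product of $\phi$ and the left side of (4) is a divergence exactly when $\phi_{xx}=0$ and $\phi_{tx}+\epsilon\phi_{yy}=0$. Thus

$$\phi=x(f_1+yf_2)-\epsilon\big(\tfrac12y^2f_1'+\tfrac16y^3f_2'\big)+f_3+yf_4, \tag{14}$$

with four arbitrary functions $f_i(t)$.

The laws (13) are classical, and the multipliers (14) appear in Anco and Recio (2020). The calculation above shows that no others exist at any order.

### 4.4. Completing the Conservation Laws

Since $Q$ is polynomial, $\rho=\int_0^1u\cdot Q[\lambda u]\,d\lambda$ is a density for it. The homotopy operator of Poole and Hereman (2011, Section 3) inverts the polynomial divergence $-D_t\rho$ and gives $J$. This completes the proof of Theorem 2.

**Step 4-ZK** (Computing the flux). The first density in (13) gives $D_t(gu)+D_x(gM)=0$. For $d=2$, the other three fluxes are listed by Poole and Hereman.

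**Step 4-KP** (Computing the flux). With $P=\tfrac12\alpha u^2+u_{xx}$ and $\phi$ as in (14), every law is equivalent to

$$D_t(\phi u_x)+D_x(\phi P_x-\phi_xP-\phi_tu)+\epsilon D_y(\phi u_y-\phi_yu)=0.$$

## 5. An Explicit Bound for Scalar Equations

When the dispersion symbol is nonsingular, the computation in Section 4.2 can be replaced by a formula.

**Theorem 5.** *In Theorem 3, suppose $d\ge3$, all $w_\nu=1$, and $\nabla\Omega(k)\ne0$ for complex $k\ne0$. Then every multiplier has differential order at most $2W-2$. For every such $\Omega$ of odd degree $W$, some choice of $F$ has a multiplier of order $2W-4$.*

*Proof.* Let $S$ belong to a principal multiplier, and put $r=\deg S$, which is even. By Theorem 1, it suffices to exclude $r\ge2W$. Assume $r\ge2W$, and write $A=N(k,q)$, of degree at most $W-1$. By (6), $\Omega$ is odd. With $\Phi$ as in Theorem 3, (10) gives

$$S(k+z)A\in\big(S(k),\Phi\big)+(q)^r. \tag{15}$$

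Let $A_j$ be the lowest part of $A$ in $q$, of degree $j$. The lowest part of $\Phi$ is $\Lambda=\nabla\Omega(k)\cdot z$, which is irreducible of total degree $W$. It does not divide $A_j$.

Let $f$ be an irreducible factor of $S$, of multiplicity $\ell$. Let $\mathcal R$ be the localization of $\mathbb C[k]$ at $(f)$. Some $\partial_\nu\Omega$ is a unit in $\mathcal R$, so $\Phi=0$ can be solved for one coordinate of $q$. Thus $\mathcal R[[q]]/(\Phi)=\mathcal R[[y]]$, where $y$ denotes the other coordinates. In this ring $A$ has order $j$ in $y$. Let $f^{\mu_f}$ be the largest power of $f$ dividing its lowest part. We claim that

$$\sum_f\mu_f\deg f\le W-1-j. \tag{16}$$

Put $P=\prod f^{\mu_f}$, which we may assume nonconstant. The ideal $(P,\Lambda)$ is a complete intersection of codimension two. Over $k\ne0$, the equation $\Lambda=0$ defines a hyperplane in $q$. The set $k=0$ has codimension $d\ge3$. So every associated prime of $(P,\Lambda)$ meets $\mathbb C[k]$ in one of the ideals $(f)$. The local conditions defining $\mu_f$ therefore give $A_j\in(P,\Lambda)$. Since $\deg A_j<\deg\Lambda$, $P$ divides $A_j$, and (16) follows.

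In $\mathcal R[[y]]$, the other factors of $S(k+z)$ are units. So (15) becomes

$$f(k+z)^\ell A\in(f^\ell)+(y)^r. \tag{17}$$

The polynomial $\Omega$ is irreducible, since it defines a smooth projective hypersurface and $d\ge3$. Suppose first that $f=\Omega$. Then $\mu_f=0$ by (16), and $f(k+z)=f+\sum_{l\ge2}\Omega(k_l)$. The sum has order $W$ in $y$. Its lowest part is nonzero modulo $f$, because $\Omega$ has no linear factor. The part of $f(k+z)^\ell A$ of degree $j+W<r$ is therefore not divisible by $f^\ell$. This contradicts (17).

So $f$ does not divide $\Omega$. By Euler's identity, $\nabla f$ and $\nabla\Omega$ are independent at generic zeros of $f$. Hence $f(k+z)=f+\lambda(y)+O(y^2)$, with a linear form $\lambda$ that is nonzero modulo $f$.

Take initial forms in (17) with respect to the maximal ideal $(f,y)$. The initial form of $A$ has degree $\delta\le j+\mu_f\le W-1$. Its product with $(f+\lambda)^\ell$ has no terms whose degree in $y$ lies strictly between $\delta$ and $r$. In these forms put $f=1$, and restrict $y$ to a generic line with coordinate $\zeta=\lambda(y)$. This gives

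$$(1+\zeta)^\ell b(\zeta)=c(\zeta)+O(\zeta^r),$$

where $b,c$ are nonzero, of degree at most $\delta$, and divisible by $\zeta^j$. The Wronskian of $c$ and $(1+\zeta)^\ell b$ is

$$(1+\zeta)^{\ell-1}\big(\ell bc+(1+\zeta)(b'c-bc')\big)=O(\zeta^{r-1}).$$

The second factor has degree at most $2\delta<r-1$, so it vanishes. Thus $c=(1+\zeta)^\ell b$, and $\ell\le\delta-j\le\mu_f$. Summing over $f$ and using (16) gives $r\le W-1$, a contradiction.

For the last statement, let $N(\xi_1,\xi_2)$ be a symmetric form of degree $W-1$. These forms make up a space of dimension $(W+1)/2$. On $\xi_0+\xi_1+\xi_2=0$, the sum

$$\sum_{\rm cyclic}\xi_0^{2W-4}N(\xi_1,\xi_2)$$

is a symmetric form of degree $3W-5$. Such forms are polynomials in the elementary symmetric functions of degrees 2 and 3, and make up a space of dimension $(W-1)/2$. So the sum vanishes for some $N\ne0$. Let $F$ be the quadratic polynomial in $x$-derivatives with symbol $N$. Then $(D_x^{W-2}u)^2$ is conserved, and its multiplier has order $2W-4$. ∎

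In particular, a search up to the order of the equation plus a fixed constant can miss conservation laws.

## 6. Applications

We now settle the other four examples of Poole and Hereman (2011). Each is an evolution system in $y$. In every case (A1) is checked as in Step 1-KP.

### 6.1. The Sawada-Kotera Equation in 2D

The system consists of $u_y=v_x$ and

$$E=u_t-u_{5x}-5v_{xxx}+5v_y-5\big(\tfrac13u^3+uu_{xx}+uv\big)_x=0.$$

The weights of $D_x,D_y,D_t,u,v$ are $1,3,5,2,4$. Normalize multipliers so that $Q_1(u_y-v_x)+Q_2E$ is a divergence. Substituting $u=w_x$, $v=w_y$ gives a scalar equation with $p=\xi\tau-\xi^6-5\xi^3\eta+5\eta^2$.

The surface $V$ has the parametrization

$$\kappa(a,b)=(\xi,\eta,\tau)=\big(a-b,\ b^3-a^3,\ 9(b^5-a^5)\big).$$

The waves $\kappa(a,b),\kappa(b,c),\kappa(c,a)$ sum to zero. Since $\xi^2+\eta/\xi=-3ab$, the quadratic symbol is

$$A\big(\kappa(a,b),\kappa(b,c)\big)=-15\,b(a+c)\Pi,\qquad\Pi=(a-b)(b-c)(c-a).$$

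The quadratic part of $p$ is nondegenerate. So the fiber of $Z$ over a generic $\kappa(a,b)$ has a double point at the origin. Its two branches are $c\mapsto\kappa(b,c)$ and $c\mapsto\kappa(c,a)$. One entry of $\mathcal A$ is a nonzero multiple of $(\xi_1+\xi_2)A$, which vanishes identically on neither branch. This proves (A2).

Consider a principal multiplier of rank above 4. Let $\sigma_1(D)w$ and $\sigma(D)w$ be the linear parts of $Q_1$ and $Q_2$. Both symbols lie in the ideal $(\xi,\eta)$, and (2) gives $\xi\sigma_1=5(\eta-\xi^3)\sigma$ on $V$. By Lemma 2, $\sigma\ne0$ on $V$.

By Lemma 3, the function $\chi(a,b)=(a+b)\sigma(\kappa(a,b))/(ab)$ satisfies

$$\chi(a,b)+\chi(b,c)+\chi(c,a)=0,\qquad\chi(a,a)=0. \tag{18}$$

Setting $c=a$ shows that $\chi$ is antisymmetric. Fixing $c$ then gives $\chi=F(a)-F(b)$ with $F$ rational. By homogeneity, $\chi$ is a nonzero multiple of $a^s-b^s$ for an integer $s\ne0$.

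Thus $\sigma$ and $\sigma_1$ vanish only to first order on $a=b$. Since $\xi,\eta,\tau$ all vanish there, each symbol must contain $\xi$ or $\eta$ as a term. Their weights $s+1$ and $s+3$ must then both lie in $\{1,3\}$, which is impossible for $s\ne0$.

Hence every multiplier has $Q_2=\psi(x,y,t)$. The cubic part of $\psi E$ gives $\psi_x=0$, and the linear part gives $\psi_{yy}=0$. Therefore

$$Q_2=f_1(t)+yf_2(t).$$

Poole and Hereman give laws for both families. If $Q_2=0$, then (2) gives $D_xQ_1=D_yQ_1=0$, and the law is

$$D_y\big(f(t)u\big)-D_x\big(f(t)v\big)=0. \tag{19}$$

Their two families and (19) span all local conservation laws of the system.

### 6.2. The Khokhlov-Zabolotskaya Equation in 2D and 3D

Consider $(u_t-uu_x)_x-\Delta_\perp u=0$, where $\Delta_\perp$ is the transverse Laplacian. Use the KP weights, with weight 2 for each transverse derivative. The dispersion polynomial is an irreducible quadratic form, and $A=-\xi_0^2$. Steps 1-KP and 2-KP therefore apply unchanged.

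Every multiplier is thus a function $\phi$ of the independent variables, with $\phi_{xx}=0$ and $\phi_{tx}=\Delta_\perp\phi$. Equivalently,

$$\phi=xg+h,\qquad\Delta_\perp g=0,\qquad\Delta_\perp h=g_t,$$

where $g,h$ do not depend on $x$. In 2D this is (14) with $\epsilon=-1$. In 3D it is the family that Poole and Hereman inferred from a table of densities. Conservation laws of this equation were studied earlier by Sharomet (1989). The argument holds for any number of transverse variables.

### 6.3. The Camassa-Holm Equation in 2D

The equation can be written as

$$u_{tx}+c_0u_{xx}-u_{txxx}+u_{yy}+\big(\tfrac32u^2-uu_{xx}-\tfrac12u_x^2\big)_{xx}=0.$$

Give $D_x,D_y,D_t,u,u_y$ the weights $1,3,3,2,5$. No auxiliary parameters are needed. The principal part has

$$p=\eta^2-\xi^3\tau,\qquad A=-\xi_0^2(\xi_1^2+\xi_1\xi_2+\xi_2^2).$$

The last factor is symmetric in $\xi_0,\xi_1,\xi_2$, and is generically nonzero at $\kappa_2=0$. So Steps 1-KP and 2-KP again apply, and every multiplier is a function $\phi(x,y,t)$.

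The quadratic terms force $\phi_{xx}=0$, and the linear terms give $\phi_{tx}+\phi_{yy}=0$. The complete list is (14) with $\epsilon=1$. It has four arbitrary functions, of which Poole and Hereman record two.

### 6.4. The Gardner Equation in 2D

The system consists of $u_y=v_x$ and

$$E=u_t-u_{xxx}-3v_y-6\beta uu_x+3\alpha u_xv+\tfrac32\alpha^2u^2u_x=0,\qquad\alpha\ne0.$$

Replacing $u,v$ by $u+2\beta/\alpha^2$, $v+2\beta^2/\alpha^3$ removes $\beta$, so take $\beta=0$. The weights of $D_x,D_y,D_t,u,v$ are $1,2,3,1,2$.

In the notation of Section 6.1, $p=\xi\tau-\xi^4-3\eta^2$ and

$$\kappa(a,b)=\big(a-b,\ a^2-b^2,\ 4(a^3-b^3)\big),\qquad A\big(\kappa(a,b),\kappa(b,c)\big)=-6\alpha b\,\Pi.$$

Condition (A2) follows as before. For a principal multiplier of rank above 2, we have $\xi\sigma_1=-3\eta\sigma$ on $V$, so $\sigma\ne0$. Now $\chi=\sigma/(ab)$ satisfies (18). The weight $s+2$ of $\sigma$ must lie in $\{1,2\}$, and $s\ne0$. Hence $\sigma$ is a multiple of $\xi$.

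Every multiplier therefore has rank at most 3, and $Q_2=\phi u+\psi$ with functions $\phi,\psi$ of $x,y,t$. The quartic part of $Q_2E$ gives $\phi_x=0$. Modulo divergences, the cubic and quadratic parts are then

$$\tfrac12\alpha(\phi_y-\alpha\psi_x)w_x^3,\qquad3(\phi_y-\alpha\psi_x)w_xw_y+\tfrac12(3\alpha\psi_y-\phi_t)w_x^2.$$

So $\phi_y=\alpha\psi_x$ and $\phi_t=3\alpha\psi_y$. The general solution is

$$Q_2=(f_1+yf_2)u+\frac1\alpha\Big(xf_2+\tfrac13yf_1'+\tfrac16y^2f_2'\Big)+f_3,$$

with arbitrary $f_i(t)$. These are the multipliers of the three families found by Poole and Hereman. Together with (19), those families span all local conservation laws of the system.

## 7. Conclusions

For admissible polynomial evolution systems, all smooth local conservation laws can be computed in finitely many steps. The user supplies no rank, differential order, or polynomial degree, and arbitrary functions appear without guessing. All six examples of Poole and Hereman are admissible, and their conservation laws have been determined in every order.

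The method requires positive weights and conditions (A1) and (A2). It does not address nonlocal conservation laws, including those that become local after further potentials are introduced. The algorithm has not been implemented, and the examples were worked by hand. Outside the setting of Theorem 5, the rank bound is computed case by case rather than given by a formula.
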